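\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Minimum Plane Bichromatic Spanning Trees\\ Are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $N$ red and blue points in the plane, the \emph{minimum plane bichromatic spanning tree} problem (MinPBST) asks for a shortest noncrossing spanning tree whose edges all join points of different colors. Akitaya, Biniaz, Demaine, Kleist, Stock, and T\'oth gave an $O(\log N)$-approximation and asked whether the problem is APX-hard. We prove that MinPBST has no polynomial-time approximation scheme unless $\mathrm{FPT}=\mathrm{W}[1]$. More precisely, a polynomial-time algorithm with any constant ratio below $49/46$ would solve $k$-Clique on $n$-vertex graphs in time $k^{O(k)}n^{O(1)}$. This holds even for points in general position with polynomially bounded integer coordinates.
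\end{abstract}

\section{Introduction}

Let $S$ be a set of $N$ red and blue points in the plane in general position, meaning that no three are collinear. A straight-line spanning tree of $S$ is \emph{bichromatic} if each edge joins a red point to a blue point, and \emph{plane} if no two edges share an interior point. Its \emph{weight} is its total Euclidean length. The lightest bichromatic tree can be found in $O(N\log N)$ time~\cite{BBE}, but it may cross itself. The MinPBST problem asks for the lightest tree that is both bichromatic and plane. We denote its weight by $\OPT(S)$.

Borgelt et al.~\cite{Borgelt} showed that MinPBST is NP-hard and gave an $O(\sqrt N)$-approximation. Akitaya et al.~\cite{Akitaya} improved the ratio to $O(\log N)$ with a randomly shifted quadtree, and asked whether the problem is APX-hard. One might expect the opposite. Many NP-hard network design problems in the plane have a polynomial-time approximation scheme (PTAS)~\cite{Arora,Mitchell}, and the solutions of MinPBST are themselves plane graphs. We show that, under the standard assumption of parameterized complexity, MinPBST has no PTAS.

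\subsection{Related work}

To our knowledge, no constant-factor inapproximability result was known for MinPBST. The problem is polynomial for points in convex position and when one color class has constant size~\cite{Borgelt}. Forbidding crossings can increase the weight by a factor of $3/2$~\cite{Grantson}, and the bottleneck version has a constant-factor approximation~\cite{AbuAffash}. Approximation schemes are known for related two-colored problems in which connections may bend, namely noncrossing Steiner trees~\cite{Bereg} and noncrossing tours~\cite{Dross}. Minimum weight triangulation, which has straight noncrossing edges but no colors, has a quasi-polynomial scheme~\cite{Remy}.

Our reduction builds on several known ideas. Existing edges can prevent a point from seeing any point of the other color~\cite{Borgelt,HT}. Tight monochromatic clusters appear in the examples of~\cite{Akitaya}. Planar flow problems with restricted flow values are hard in the parameterized sense~\cite{BS,Jansen}, and Sidon sets are a standard way to encode choices as flow values~\cite{BGJPP}. Lemma~\ref{lem:program} is a variant of these flow results. The new part is the geometric construction that turns such a flow problem into a constant gap in weight.

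\subsection{The complexity assumption}

In \textsc{Multicolored Clique} we are given an $n$-vertex graph with its vertices partitioned into classes $V_1,\dots,V_k$, and we ask for a clique with one vertex in each class. This problem is W[1]-hard~\cite{Fellows}: an algorithm with running time $f(k)n^{O(1)}$ would imply $\mathrm{FPT}=\mathrm{W}[1]$. In geometry, W[1]-hardness is usually used to exclude \emph{efficient} approximation schemes~\cite{Marx}, because the gap produced by the reduction shrinks as $k$ grows. Our gap does not depend on $k$. We do not assume the Exponential Time Hypothesis, a refutation of which has recently been claimed~\cite{ETH}.

\subsection{Our contributions}

\begin{theorem}\label{thm:main}
Let $c<49/46$. If MinPBST has a polynomial-time $c$-approximation, then \textsc{Multicolored Clique} can be solved in time $k^{O(k)}n^{O(1)}$. In particular, MinPBST has no PTAS unless $\mathrm{FPT}=\mathrm{W}[1]$.
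\end{theorem}

This gives the conclusion for which one seeks APX-hardness, but under the assumption $\mathrm{FPT}\ne\mathrm{W}[1]$ instead of $\mathrm{P}\neq\mathrm{NP}$. Our reduction is not polynomial in $k$, so APX-hardness in the formal sense remains open.

The idea is as follows. A tight cluster of many points of one color acts as a single point that must be served by a short edge. Two clusters carry almost all the weight, and together they force one particular edge into every near-optimal tree. The rest of the instance lies near the tip of this edge and can be served with negligible weight. The forced edge blocks the view of other clusters, which forces further edges, and so on. We obtain a chain of edges that zigzags between a left and a right region, with nested chords in each region. Each of these edges chooses among several endpoints and thereby encodes an integer, and the two systems of chords act as two stacks. The choices can be made without crossings exactly when a certain program for two stacks has a valid run. If it has none, then the tree must pay a constant fraction more.

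Section~\ref{sec:hard} contains the proof, and Section~\ref{sec:open} lists open problems.

\section{Hardness of Approximation for MinPBST}\label{sec:hard}

Theorem~\ref{thm:main} follows from the next statement by choosing $\eps$ small enough.

\begin{theorem}\label{thm:gap}
Fix $0<\eps<1/100$. Given an instance of \textsc{Multicolored Clique}, one can compute in time $k^{O(k)}n^{O(1)}$ a number $B>0$ and a set $S$ of $N$ red and blue points in general position, with integer coordinates bounded by $N^{O(1)}$, such that:
\begin{itemize}
\item if the clique exists, then $\OPT(S)\le(46+200\eps)B$;
\item otherwise $\OPT(S)\ge(49-20\eps)B$.
\end{itemize}
\end{theorem}

\subsection{Preliminaries for the reduction}

We use one geometric result from the literature.

\begin{lemma}[Hurtado, Kano, Rappaport, and T\'oth~\cite{HKRT}]\label{lem:connect}
Let $\Gamma$ be a plane straight-line graph on red and blue points in general position, with bichromatic edges, no isolated vertex, and $\kappa$ components. Then $\kappa-1$ bichromatic edges can be added so that the graph becomes connected and stays plane.
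\end{lemma}

A \emph{program} is a sequence of $m$ steps, each a push or a pop, where $m$ is even. Odd steps act on a left stack and even steps on a right stack. Both stacks start and end empty, and an empty stack is never popped. Each pop is \emph{paired} with the push whose entry it removes. Let $h(t)$ be the height, after step $t$, of the stack used in step $t$, and let $H=\max_t h(t)$.

The program comes with nonempty lists $R_1,\dots,R_{m+1}$ and $Y_1,\dots,Y_m$ of integers in $[-U,U]$, where $U\ge1$ and $R_1=R_{m+1}=\{0\}$. A \emph{run} is a choice of $r_t\in R_t$ and $y_t\in Y_t$ with
\begin{equation}\label{eq:run}
r_t=r_{t+1}+y_t\quad\text{for every step }t,\qquad y_s+y_t=0\quad\text{for all paired steps }s,t.
\end{equation}
One can read $r_t$ as the content of a register. A push moves the amount $y_t$ from the register to a stack, and the paired pop returns it.

\begin{lemma}\label{lem:program}
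Given an instance of \textsc{Multicolored Clique}, one can construct in polynomial time a program with $m=O(k^3)$, $H\le2k$, and $U=O(n^3)$ that has a run if and only if the clique exists.
\end{lemma}
\begin{proof}
Assume that $k\geq2$ and that any two classes are joined by an edge, since the other cases are trivial. Number the vertices $1,\dots,n$, and put $\sigma(v)=2nv^2+v$ and $U=2\sigma(n)$. The sum $\sigma(u)+\sigma(v)$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Call the elements of $\sigma(V_i)$ the \emph{items of class $i$}.

The program consists of \emph{rounds}, each a left step followed by a right step. With one exception below, the register list after a round is $\{0\}$. Lists that we do not specify contain all integers in $[-U,U]$.

In round $i$, for $i=1,\dots,k$, we push an item of class $i$ on the left and the negative of such an item on the right. The register returns to $0$, so these are $\sigma(v_i)$ and $-\sigma(v_i)$ for some $v_i\in V_i$. The $k$ negative entries stay at the bottom of the right stack until the end. We regard the remaining entries of the two stacks as a tape, with a head between the two tops.

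A round that pops an item from one stack and pushes an item of the same class on the other moves the head. This works in both directions, since the register may be negative in the middle of a round. Two rounds exchange the items of classes $i$ and $j$ next to the head. The first pops both, and is followed by the register list
\[\{\sigma(u)+\sigma(v): u\in V_i,\ v\in V_j,\ uv\text{ is an edge}\}.\]
The second pushes items of classes $j$ and $i$ in the exchanged order. Since the sum determines the pair, the exchange preserves both items, and it can be executed if and only if $v_iv_j$ is an edge.

We reverse the tape twice by adjacent exchanges, so every pair of classes is tested. Finally we move all items to the left stack and empty both stacks in $k$ rounds.
\end{proof}

From now on we fix such a program, and set
\[K=\lceil4m^2/\eps\rceil,\qquad P=2m(4U+1)^2,\qquad \Lambda=\lceil2(m+4)P/\eps\rceil .\]
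The construction also uses three small numbers $\eta\gg\gamma\gg\delta>0$, each chosen sufficiently small in terms of everything before it. In Sections~\ref{sec:layout}--\ref{sec:weight}, asymptotic notation refers to these limits. Section~\ref{sec:size} shows that inverse polynomial values suffice.

\subsection{The layout}\label{sec:layout}

We place \emph{stations} $X_t=(x_t,0)$, for $1\le t\le m+1$, by
\[x_1=0,\qquad x_2=m+1,\qquad x_{t+2}=\begin{cases}x_t+K^{-h(t)}&\text{for odd }t,\\ x_t-K^{-h(t)}&\text{for even }t.\end{cases}\]
The odd and the even stations move toward each other and stay at distance at least $1$. A push $s$ and its paired pop $t$ share a \emph{junction} of \emph{level} $\ell=h(s)$, namely
\[J_s=J_t=\bigl(x_s\mp K^{-\ell-1},\,-D_\ell\bigr),\qquad D_\ell=K^{-H-1}(2m)^{-\ell},\]
with the minus sign for odd $s$ and the plus sign for even $s$. Stations and junctions are called \emph{sites}. See Figure~\ref{fig}(a).

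Throughout, we state and prove claims for odd steps. The claims for even steps are obtained by exchanging left with right and red with blue.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,every node/.style={font=\small}]
\draw[dotted] (-1.1,0)--(4.2,0);
\draw (0,0)--(-.8,-1.7)--(3.8,0);
\draw (1.6,0)--(1.25,-.4)--(2.3,0);
\foreach \x/\n in {0/1,1.6/3,2.3/5,3.8/7}{\fill (\x,0) circle (2pt) node[above]{$X_{\n}$};}
\fill (-.8,-1.7) circle (2pt) node[below]{$J_1=J_7$};
\fill (1.25,-.4) circle (2pt) node[left]{$J_3$};
\node at (1.5,-2.6){(a)};
\begin{scope}[xshift=8.6cm,yshift=-.3cm]
\draw[thick] (0,1.2)--node[above]{$F_t$}(6.2,.45);
\draw[thick] (.9,.09)--node[below right]{$C_t$}(-3.6,-1.5);
\draw[thick] (-1.08,-.45)--node[left]{$A_t$}(0,1.9);
\draw[dashed] (0,0)--(0,1.9) (0,0)--(4.5,.45) (0,0)--(-3.6,-1.5);
\foreach \p in {(0,0),(0,1.2),(.9,.09),(-1.08,-.45)}{\fill[red] \p circle (2.4pt);}
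\foreach \p in {(0,1.9),(4.5,.45),(6.2,.45),(-3.6,-1.5)}{\fill[blue] \p circle (2.4pt);}
\node[above right] at (0,0){$z_t$};
\node[above right] at (0,1.2){$p_t$};
\node[above] at (0,1.9){$a_t$};
\node[below right] at (.9,.09){$d_t$};
\node[above left] at (-1.08,-.45){$u_t$};
\node[below] at (4.5,.45){$p_{t+1}$};
\node[below] at (6.2,.45){$z_{t-1}$};
\node[below] at (-3.6,-1.5){$q_t$};
\node at (1.3,-2.3){(b)};
\end{scope}
\end{tikzpicture}
\caption{Not to scale. (a) Two pushes and two pops on the left stack. (b) The skeleton at an odd station. The three ports are dashed and their walls are solid.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:layout}
Any two sites have horizontal distance at least $K^{-H-1}$. For every odd step $t$:
\begin{enumerate}
\item[(a)] $|X_tJ_t|\le mK^{-h(t)-1}$;
\item[(b)] every site to the right of $X_t$ has horizontal distance at least $\frac34K^{-h(t)}$ from $X_t$;
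\item[(c)] every site to the left of $X_t$, other than $J_t$, lies strictly above the line $X_tJ_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The junction of a push of level $\ell$ lies at horizontal distance $K^{-\ell-1}$ from its station. The gap between that station and the previous one on its side, if any, has length $K^{-\ell+1}$. This gives the first claim and (b).

Let $\ell$ be the level of $J_t$. For a push, (a) is immediate. For a pop we have $\ell=h(t)+1$, and $X_t$ is separated from the station of its push by at most $m/2$ gaps, each of length at most $K^{-\ell}$. This gives (a).

In both cases the slope of $X_tJ_t$ is at least $D_\ell K^\ell/m$. Claim (c) is clear for stations, so consider a junction $J'\ne J_t$ of level $\ell'$ to the left of $X_t$. Its push precedes step $t$.
\begin{itemize}
\item If $\ell'>\ell$, its horizontal distance from $X_t$ is at least $x_t-x_{t-2}\ge K^{-\ell}$. There the line has depth at least $D_\ell/m>D_{\ell'}$.
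\item If $\ell'<\ell$, this distance is at least the gap $K^{-\ell'}$ that follows its push. There the line has depth at least $D_{\ell'}(K/2m)^{\ell-\ell'}/m>D_{\ell'}$, since $K>2m^2$.
\item If $\ell'=\ell$, its push precedes that of $J_t$. So it lies to the left of $J_t$ at the same depth.\qedhere
\end{itemize}
\end{proof}

\subsection{The skeleton}

For every step $t$ we define the points
\begin{align*}
z_t&=(x_t,-t\eta), & p_t&=(x_t,(2-t)\eta), & a_t&=p_t+(0,\eta^2),\\
q_t&=J_t\pm\eta(J_t-X_t), & w_t&=J_t+(0,\eta), & e_t&=q_t+\eta(q_t-w_t),\\
u_t&=z_t+\eta(q_t-z_t), & d_t&=z_t+\eta^3(p_{t+1}-z_t),
\end{align*}
with the plus sign for a pop and the minus sign for a push. The point $p_{m+1}$ is given by the same formula as $p_t$. Paired steps have the same point $w_t$. For odd $t$, the points $z_t,p_t,u_t,d_t,e_t$ are red and $a_t,q_t,w_t$ are blue. For even $t$ the colors are exchanged. These points form the \emph{core}. Each of them is within $O(\eta)$ of a site, and we say that it lies \emph{at} that site. The core has diameter less than $m+4\le\eps\Lambda/2$.

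Outside the core we add two blue points and one red point:
\[z_0=(2\Lambda,0)\ \text{ (blue)},\qquad v=(\Lambda,\eta/4)\ \text{ (blue)},\qquad o=(\Lambda,-\tfrac{12}5\Lambda)\ \text{ (red)}.\]
The \emph{skeleton} consists of all these points and the segments
\[F_t=z_{t-1}p_t\quad(1\le t\le m+1),\qquad z_tq_t,\quad C_t=d_tq_t,\quad A_t=u_ta_t,\quad z_ta_t,\quad w_te_t,\quad ov.\]
A \emph{port} is a segment from a \emph{center} to a \emph{target}, together with a \emph{pivot} in its interior and a \emph{wall} that ends at the pivot. Every step $t$ defines four ports; see Figure~\ref{fig}(b).
\begin{center}
\begin{tabular}{c|cccc}
kind&center&pivot&target&wall\\\hline
entry&$z_t$&$p_t$&$a_t$&$F_t$\\
exit&$z_t$&$d_t$&$p_{t+1}$&$C_t$\\
exit&$z_t$&$u_t$&$q_t$&$A_t$\\
entry&$w_t$&$q_t$&$e_t$&$z_tq_t$
\end{tabular}
\end{center}
We call $F_t$ and $z_tq_t$ \emph{wires}, with \emph{tips} $p_t$ and $q_t$ and lists $R_t$ and $Y_t$. Every wire except $F_1$ is the segment of an exit port, and every wire except $F_{m+1}$ is the wall of an entry port.

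A segment \emph{hides} a point $b$ from a point $b'$ if it meets $bb'$ in a single point interior to both.

\begin{lemma}\label{lem:skeleton}
Let $t$ be an odd step.
\begin{enumerate}
\item[(a)] Every blue core point other than $a_t,p_{t+1},q_t$ is hidden from $z_t$ by $F_t$, $C_t$, or $A_t$.
\item[(b)] Every blue point other than $q_t$ that lies at $X_t$, or at a site to its left, is hidden from $d_t$ by $F_t$ or $A_t$.
\item[(c)] Every red core point other than $p_1$ is hidden from $z_0$ by $ov$.
\item[(d)] Two skeleton segments can meet only at a common endpoint, or at the pivot of a port, one of them being the segment of that port and the other ending at its pivot.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with two observations.

$(*)$ \emph{Every point at a site to the left of $X_t$, except $q_t$ and $e_t$, lies at distance $\Omega(\eta)$ above the line $z_tq_t$.} For sites other than $J_t$ this follows from Lemma~\ref{lem:layout}(c). Within distance $O(\eta)$ of $J_t$, the lines $z_tq_t$ and $X_tJ_t$ differ by $O(\eta^2)$, and $w_t$ lies at height $\eta$ above $J_t$. Of the two lines through $J_t$, that of the push is steeper than that of the pop. The tip of the push stops short of $J_t$, and the tip of the pop overshoots it. So each tip lies $\Omega(\eta)$ above the other line. Finally, $|e_sq_s|=O(\eta^2)$ for the step $s$ paired with $t$.

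$(**)$ \emph{Every $F_s$ with $s<t$ passes $\Omega(\eta)$ above $a_t$.} Indeed, $F_s$ rises from height $(1-s)\eta$ to height $(2-s)\eta$, and $x_t$ lies strictly between the abscissae of its endpoints.

(a) The ray from $z_t$ through $p_{t+1}$ meets $F_t$ beyond $p_{t+1}$, at an interior point $y$ whose abscissa does not depend on $\eta$. Seen from $z_t$, the segments $p_ty\subset F_t$, $C_t$, and $A_t$ cover all directions in clockwise order. So a point is hidden unless it lies in one of the closed triangles $z_tp_ty$, $z_td_tq_t$, $z_tu_ta_t$, or on the ray from $z_t$ through $q_t$ or through $a_t$.

By $(*)$, the second triangle and the first ray contain no blue point except $q_t$. The third triangle and the second ray contain only points at $X_t$, among which only $a_t$ is blue. Consider the first triangle. Stations $X_s$ with $s<t$ are outside its horizontal range, and the junctions are below it. At $X_t$, the point $a_t$ is above it. The blue points at $X_{t+1}$ other than $p_{t+1}$ have height $-(t+1)\eta+O(\eta^2)$ and are below it. The points at $X_s$ with $s\ge t+2$ have height at most $-t\eta+\eta^2$, whereas the lower side of the triangle has height $-t\eta+\Omega(\eta)$ there.

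(b) The segment $d_ta_t$ passes to the right of $p_t$, so it crosses $F_t$. We have $|z_td_t|=O(\eta^3)$ and $|z_tu_t|=\Theta(\eta)$. Hence the lines $d_tu_t$ and $z_tq_t$ differ by $O(\eta^2)$ throughout the core. By $(*)$, each remaining blue point lies above the line $d_tu_t$. It also has height at most $O(\eta)$ and lies at distance $\Omega(1)$ to the left of $d_t$. So $A_t$ hides it.

(c) These points have heights in $(-1,\eta^2]$. The segment from $z_0$ to any of them meets the line $x=\Lambda$ at a height in $(-1,\eta/4)$.

(d) The segment $ov$ stays away from the core, and $F_1$ passes above it at height $\eta/2$. The wires $F_t$ are pairwise disjoint, because their ranges of heights can share only an extreme value, attained at different points.

As $\eta\to0$, both $z_tq_t$ and $C_t$ tend to $X_tJ_t$. By Lemma~\ref{lem:layout}(c), these limit segments pass through no other site, and are disjoint except that paired ones share their junction. The remaining segments tend to sites or to parts of the $x$-axis. It therefore suffices to look near the sites.

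Near $X_t$, the wires $F_s$ with $s<t$ are excluded by $(**)$, and those with $s>t+1$ do not come close. The segments $A_t$ and $z_ta_t$ lie above the line $z_tq_t$, and $C_t$ lies below both this line and the line of $F_{t+1}$. Also, $A_t$ lies to the left of $x=x_t$, while $F_t$ and $F_{t+1}$ lie to its right, and $F_t$ is higher than $z_tq_t$ and $C_t$. In each case the only exceptions are endpoints, which give the allowed intersections. Near $X_{m+1}$ there are only wires $F_s$.

Now let $s$ be a push paired with $t$. By $(*)$, the segments $z_sq_s$, $C_s$, and $w_se_s$ lie strictly above the line $z_tq_t$, so they avoid $z_tq_t$ and $C_t$. The segment $w_te_t$ extends to the left of the junction, so it meets those three segments only at $w_t=w_s$.
\end{proof}

\subsection{The point set}

\paragraph{Coordinates at a center.}
For odd $t$, the three ports at $z_t$ point upward, to the right, and down to the left. Their directions positively span the plane, and each wall lies on the right-hand side of its port. At a junction, the two ports are not parallel, since $w_t$ is higher than both tips and lies horizontally between them. Their walls also lie on the same side, since $w_t$ is above the lines of both wires and both wires extend to the right of their tips.

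At every center we can therefore choose vectors $\theta_1,\theta_2,\theta_3$ in the directions of the ports with $\theta_1+\theta_2+\theta_3=0$. At a junction, one of the three belongs to a \emph{dummy} port. Put $\varphi_j(\xi)=\pm\det(\xi,\theta_j)$, with one sign for the whole center, chosen so that $\varphi_j$ is positive on the side of the wall of each real port $j$. We call this the \emph{wall side} and the other one the \emph{free side}. Then $\varphi_1+\varphi_2+\varphi_3=0$. We number the ports so that $\varphi_{j+1}(\theta_j)>0$, with indices modulo $3$.

\paragraph{Probes.}
We replace each center $z$ by a set of \emph{probes} of the same color. For every $\alpha\in\mathbb Z^3$ with $\alpha_1+\alpha_2+\alpha_3=2$ and all $|\alpha_j|\le2U$, there is a probe
\[z+\gamma\xi_\alpha,\qquad\text{where }\varphi_j(\xi_\alpha)=\alpha_j-\tfrac23\text{ for }j=1,2,3.\]
At a junction we keep only the probes whose dummy coordinate is $1$. There are at most $P$ probes in total. For each real port $j$ there is a probe with $\alpha_j\le-U$ whose coordinates at the other real ports equal $U+1$. We call it the \emph{private probe} of port $j$.

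\paragraph{Options.}
We replace the tip $p$ of each wire by \emph{options} $p+i\gamma\zeta$ of the same color, one for each $i$ in the list of the wire. For $F_1$ and $F_{m+1}$ the only option is $p$ itself. For any other wire, let its exit port have center $z$, functional $\varphi$, and pivot $g=z+\lambda(p-z)$. Let its entry port have center $z'$, functional $\varphi'$, and target $a$, where $p=z'+\lambda'(a-z')$. The two ports are not parallel, so we can define $\zeta$ by
\[\varphi(\zeta)=-(1-\lambda)/\lambda,\qquad \varphi'(\zeta)=-(1-\lambda').\]

The probes, the options, and the points $u_t,d_t,a_t,e_t,o,v,z_0$ are the \emph{nominal points}. A segment between nominal points \emph{follows} a skeleton segment if its endpoints are, or replace, the endpoints of that segment. For small $\gamma$, the statements about hiding in Lemma~\ref{lem:skeleton} carry over to nominal points and to the segments that follow the skeleton.

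\begin{lemma}\label{lem:port}
Let $j$ be a port of the center of probe $\alpha$.
\begin{enumerate}
\item[(a)] If $j$ is an exit, the segment from the probe to option $i$ of its target passes the pivot on the free side when $\alpha_j\le i$. Otherwise it crosses every segment that follows the wall.
\item[(b)] If $j$ is an entry, the segment from the probe to the target passes option $i$ of the pivot on the free side when $\alpha_j\le-i$. Otherwise it crosses every segment that follows the wall and ends at option $i$.
\item[(c)] Let $i<i'$ be options of one wire. Then option $i$ lies on the wall side of the line through option $i'$ and the exit pivot, and on the wall side of the line through option $i'$ and the entry target.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the segment passes through $g+\gamma((1-\lambda)\xi_\alpha+\lambda i\zeta)$. The value of $\varphi$ on this displacement from $g$ is $\gamma(1-\lambda)(\alpha_j-\frac23-i)$.

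In (b), the segment passes through $p+\gamma(1-\lambda')\xi_\alpha$. The value of $\varphi'$ on the displacement from option $i$ is $\gamma(1-\lambda')(\alpha_j-\frac23+i)$.

In both cases the direction of the segment tends to that of the port as $\gamma\to0$, so the sign of this value determines the side. The wall is transversal to the port and its length does not depend on $\gamma$, so passing on the wall side means crossing it. Claim (c) holds because $\varphi(\zeta)<0$ and $\varphi'(\zeta)<0$.
\end{proof}

\paragraph{Multiplicities.}
The options and the points $a_t,e_t,v$ are called \emph{hubs}. Let $Z$ be their number, and put $M=\lceil Z/\eps\rceil$. The other nominal points are called \emph{owners}. We take one copy of every hub, $3M$ copies of $o$, and $M$ copies of $z_0$. Every other owner has a \emph{range} $\rho$, given in the table, and we take $\lceil10M\Lambda/\rho\rceil$ copies of it.
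\begin{center}
\begin{tabular}{c|ccc}
owner&$u_t$, probe at a junction&$d_t$&probe at a station\\\hline
range&$K^{-H-1}/2$&$K^{-h(t)}/2$&$\Lambda/2$
\end{tabular}
\end{center}
The set $S$ consists of all copies, each placed within distance $\delta$ of its nominal point, in general position. We choose $\delta$ so small that this preserves disjointness of nominal segments, crossings at interior points, and the orientations of noncollinear triples.

\subsection{Weight analysis}\label{sec:weight}

\begin{lemma}\label{lem:sound}
If $S$ has a plane bichromatic spanning tree $T$ of weight less than $(\frac{49}5-4\eps)M\Lambda$, then the program has a run.
\end{lemma}
\begin{proof}
\emph{The first wire.} Root $T$ at a hub. Each copy of an owner has its own edge to its parent. The distance from $o$ to $v$ is at least $\frac{12}5\Lambda$, and its distance to every other blue point is at least $(\frac{13}5-\eps)\Lambda$. The distance from $z_0$ to every red point is at least $(2-\eps)\Lambda$, and $|z_0o|=\frac{13}5\Lambda$.

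If no copy of $o$ were adjacent to $v$, then $T$ would weigh at least
\[3M(\tfrac{13}5-\eps)\Lambda+M(2-\eps)\Lambda=(\tfrac{49}5-4\eps)M\Lambda.\]
So some edge of $T$ follows $ov$. By Lemma~\ref{lem:skeleton}(c), a copy of $z_0$ can then be adjacent only to $p_1$ and to copies of $o$. If none were adjacent to $p_1$, then $T$ would weigh at least
\[3M(\tfrac{12}5-\eps)\Lambda+M(\tfrac{13}5-\eps)\Lambda=(\tfrac{49}5-4\eps)M\Lambda.\]
Hence some edge of $T$ follows $F_1$. Put $r_1=0$.

\emph{Short edges.} Since $T$ weighs less than $10M\Lambda$, every owner with range $\rho$ has a copy with an edge shorter than $\rho$. Fix one such \emph{short edge} for each of these owners. By Lemma~\ref{lem:layout}, the short edge of $u_t$ ends at $a_t$, and the short edge of a probe at a junction ends at one of the two targets there.

\emph{The other wires.} Suppose that an edge of $T$ follows $F_t$ and ends at option $r_t$. By Lemmas~\ref{lem:layout}(b) and~\ref{lem:skeleton}(b), the short edge of $d_t$ ends at an option of $q_t$. So $T$ contains edges that follow all three walls $F_t$, $C_t$, and $A_t$.

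The short edge of a probe of $z_t$ stays in the core. By Lemma~\ref{lem:skeleton}(a), it ends at $a_t$, at an option of $p_{t+1}$, or at an option of $q_t$; that is, it uses one of the three ports. By Lemma~\ref{lem:port}, a probe cannot use a port at which its coordinate is $U+1$. Thus each private probe uses its own port, and both exits are used. Let $r_{t+1}\in R_{t+1}$ and $y_t\in Y_t$ be the largest options of $p_{t+1}$ and of $q_t$ reached by short edges of probes of $z_t$. By induction, this defines a value for every wire.

\emph{Conservation.} Give each exit port the \emph{capacity} $c_j$ equal to the value of its wire. Give each entry port the negative of the value of its wire, and each dummy port capacity $0$. By Lemma~\ref{lem:port}, every probe $\alpha$ has a real port $j$ with $\alpha_j\le c_j$.

We claim that $c_1+c_2+c_3\ge0$ at every center. Suppose not, and relabel so that port $3$ is the dummy if there is one. Then $\alpha=(c_1+1,\,-c_1-c_3,\,c_3+1)$ is a probe, and $\alpha_j>c_j$ for all $j$, a contradiction. Therefore
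\[r_{t+1}+y_t-r_t\ge0\quad\text{for every }t,\qquad -y_s-y_t\ge0\quad\text{for paired }s,t.\]
The left-hand sides add up to $r_{m+1}-r_1=0$. So all of them vanish, which is~\eqref{eq:run}.
\end{proof}

\begin{lemma}\label{lem:complete}
If the program has a run, then $\OPT(S)\le(\frac{46}5+40\eps)M\Lambda$.
\end{lemma}
\begin{proof}
Call the options $r_t$ and $y_t$ \emph{chosen}, and define capacities as in the previous proof. They add up to $0$ at every center.

For a probe $\alpha$, the three numbers $\varphi_j(\xi_\alpha)-c_j$ are nonzero and add up to $0$. Hence $\xi_\alpha$ lies in exactly one of the three disjoint regions
\[\Omega_j=\{\xi:\varphi_j(\xi)<c_j,\ \varphi_{j+1}(\xi)>c_{j+1}\}.\]
Assign the probe to that port $j$. Then $\alpha_j\le c_j$, so the port is real, and every private probe is assigned to its own port.

We draw the following bichromatic edges on the nominal points.
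\begin{enumerate}
\item Join $o$ to $v$, $z_0$ to $p_1$, each $u_t$ to $a_t$, and each $d_t$ to the chosen option of $q_t$.
\item Join each probe to the target of its port, or to the chosen option of the target if the port is an exit.
\item On each wire, join every option smaller than the chosen one to the exit pivot, and every larger option to the entry target.
\end{enumerate}
No nominal point is isolated, thanks to the private probes.

\emph{Edges without a common endpoint are disjoint.} As $\gamma\to0$, every edge tends to a part of a skeleton segment. By Lemma~\ref{lem:skeleton}(d), there are two situations to check.

First, take two probes of one center that are assigned to different ports. After magnifying by $1/\gamma$ about the center, the edge of a probe assigned to port $j$ tends to the ray from $\xi_\alpha$ in direction $\theta_j$. This ray stays in $\Omega_j$, because $\varphi_j(\theta_j)=0$ and $\varphi_{j+1}(\theta_j)>0$. The two rays are disjoint and not parallel, so the two edges are disjoint for small $\gamma$.

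Second, take a wire with exit pivot $g$, chosen option $p^*$, and entry target $a$. For $F_1$ and $F_{m+1}$, omit the missing port. Apart from their endpoints on the lines in question, the edges are placed as follows by Lemma~\ref{lem:port}.
\begin{itemize}
\item The edges that arrive at $p^*$ lie on the free side of the line $gp^*$. This includes the edge from $d_t$ when the wire is $z_tq_t$. The wall at $g$ and the edges to the smaller options lie on the wall side, and they all end at $g$.
\item The edges that arrive at $p^*$ and the edges to the smaller options lie on the wall side of the line $ap^*$. The edges from the probes of the entry port and from the larger options lie on the free side, and they all end at $a$.
\end{itemize}
All remaining pairs of edges that approach each other share a hub.

\emph{Passing to $S$.} Each owner has exactly one edge of type 1 or 2, which leads to a hub. Join all its copies to that hub. An exit pivot may also have edges of type 3, which all leave on one side of the line to its hub. Attach these to the copy that is extreme on that side in the angular order around the hub. They then avoid the edges of the other copies. We obtain a plane bichromatic graph on $S$ with no isolated vertex. Every component contains a hub, so by Lemma~\ref{lem:connect} fewer than $Z$ further edges make the graph connected.

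\emph{The weight.} The edges of the copies of $o$ and $z_0$ weigh at most $(3\cdot\frac{12}5+2+\eps)M\Lambda$. Any other owner, with range $\rho$ and edges of length at most $L$, contributes at most $11M\Lambda\cdot L/\rho$. The sum of the ratios $L/\rho$ is at most $\eps$ in each of three groups:
\begin{itemize}
\item for the points $u_t$ and the probes at junctions, because $L=O(\eta)$;
\item for the points $d_t$, because Lemma~\ref{lem:layout}(a) gives $L/\rho\le4m/K$;
\item for the probes at stations, because $L/\rho\le2(m+4)/\Lambda$.
\end{itemize}
The edges of type 3 and the connecting edges number at most $2Z\le2\eps M$, and each has length at most $3\Lambda$. The total is at most $(\frac{46}5+\eps+33\eps+6\eps)M\Lambda$, and any spanning tree of this graph proves the lemma.
\end{proof}

\subsection{Size and running time}\label{sec:size}

For fixed $\eps$, the numbers $K$, $P$, $\Lambda$, and $M$ are polynomial in $n$ and $k$. Every multiplicity is $O(M\Lambda K^{H+1})$. Since $K=k^{O(1)}$ and $H\le2k$, the number of points is $N=k^{O(k)}n^{O(1)}$. It does not depend on $\eta$, $\gamma$, or $\delta$.

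We also have $N\ge\Lambda K^{H+1}$, so the coordinates of the sites are ratios of integers bounded by $N^{O(1)}$. Each skeleton point and each nominal point is obtained from these, from integers bounded by $N^{O(1)}$, and from $\eta$ and $\gamma$ by a bounded number of arithmetic operations. Each requirement on $\eta$ or $\gamma$ concerns orientations, coordinates, or squared distances of a bounded number of points. It is therefore determined by the signs of polynomials of bounded degree with integer coefficients bounded by $N^{O(1)}$. The nonzero roots of such a polynomial have absolute value at least $N^{-O(1)}$. So we may take $\eta=N^{-b_1}$, then $\gamma=N^{-b_2}$, and then $\delta=N^{-b_3}$, for suitable constants $b_1<b_2<b_3$.

We place the copies one at a time on the grid of spacing $\delta/N^2$. The disk of radius $\delta$ about a nominal point contains an $N^2\times N^2$ subgrid. Fewer than $N^2$ lines are spanned by earlier points, and they cannot cover this subgrid. So general position is achieved in polynomial time.

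Finally we scale the grid to the integers and let $B$ be $M\Lambda/5$ times the scaling factor. Lemmas~\ref{lem:program}, \ref{lem:sound}, and~\ref{lem:complete} now prove Theorem~\ref{thm:gap}.\qed

\medskip
The explicit dependence on $k$ also has a consequence for an NP-complete problem.

\begin{corollary}
If MinPBST has a polynomial-time $c$-approximation for some $c<49/46$, then 3-colorability of graphs with $s$ vertices can be decided in time $2^{O(\sqrt{s\log s})}$.
\end{corollary}
\begin{proof}
We use the standard grouping argument~\cite{LMS}. Split the vertices into $k=\lceil\sqrt{s/\log s}\,\rceil$ groups of almost equal size. Let $V_i$ be the set of proper 3-colorings of group $i$, and join compatible colorings of different groups. This is an instance of \textsc{Multicolored Clique} with $n\le k3^{\lceil s/k\rceil}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

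We have shown that MinPBST cannot be approximated in polynomial time within any constant below $49/46$, unless $\mathrm{FPT}=\mathrm{W}[1]$. The constant comes only from the three points $o$, $v$, and $z_0$, and a different way of forcing the first wire might increase it.

The reduction is superpolynomial for a single reason. The points $d_t$ can see later stations, so each level of the stacks needs its own scale, and the multiplicities grow exponentially with the stack height. Can this be avoided, making the gap problem NP-hard? Or does MinPBST have a quasi-polynomial approximation scheme? Our result is consistent with either answer.

The short trees in our instances have vertices of large degree. Is there a PTAS when the maximum degree is bounded by a constant?

\end{document}
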